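\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{examp}[equation]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\RB}{\mathbf{RB}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\Motz}{\mathbf{M}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Nb}{\overline{\mathsf{N}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\m}{\mathsf{m}}
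\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}

\title[Set-partition tableaux at every parameter]{Set-partition tableaux and irreducible modules\\ of diagram algebras at every parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halverson and Jacobson realized the irreducible modules of the semisimple partition algebra $\Pb_k(n)$, and of its diagram subalgebras, on standard set-partition tableaux. We remove the semisimplicity hypothesis. For every $n\in\CC$, each irreducible $\Pb_k(n)$-module has a basis consisting of the standard set-partition tableaux that pass an explicit test. Diagrams act by the same combinatorial rule as before, and a straightening law rewrites the other tableaux. Bases of the same kind exist for the Temperley-Lieb, Motzkin, rook monoid, and planar rook monoid algebras. For the Brauer and rook-Brauer algebras we give a basis of every irreducible module consisting of explicit signed sums of tableaux. As an application, we write the irreducible characters of $\Pb_k(n)$, for all $n$, as nonnegative integer combinations of symmetric group characters.
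\end{abstract}

\maketitle

\noindent{\small\emph{Mathematics Subject Classification}: 05E10, 16G10, 20C30}

\noindent{\small\emph{Keywords}: Set-partition tableaux, partition algebra, Brauer algebra, cell module, straightening}

\section{Introduction}

The partition algebra $\Pb_k(n)$ is defined for every complex number $n$. It is semisimple unless $n\in\{0,1,\dots,2k-2\}$, and the excluded values are those that arise when the number of states of the Potts model is fixed and the number of sites grows. Its subalgebras include the Brauer, rook-Brauer, rook monoid, Temperley-Lieb, Motzkin, and planar rook monoid algebras.

Halverson and Jacobson \cite{HJ} extended Young's natural representation to these algebras. To a partition $\mu\vdash m$ they attach a module with a basis of vectors $\N_\T$, indexed by standard set-partition tableaux, and they prove that it is irreducible when the algebra is semisimple. Their formulas make sense for all $n$ and define the cell module $\Delta_k(\mu)$. In general the irreducible module is only a quotient $L_k(\mu)$ of $\Delta_k(\mu)$, in which the $\N_\T$ become dependent.

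Our main result, Theorem~\ref{thm:main}, selects a basis of $L_k(\mu)$ from among the $\N_\T$, for every $n$ and $\mu$. Let $\T$ have blocks $B_1<\dots<B_t$, and let $\mu^{(s)}$ be the shape filled by the propagating blocks among the first $s$. Call $s$ \emph{critical} if
\[
n-m-\#\{j>s\mid B_j\text{ is non-propagating}\}=\mu^{(s)}_i-i\qquad\text{for some }i\ge1 .
\]
We discard $\T$ exactly when it has a last critical index and the next block exists and is non-propagating. The remaining tableaux form a basis, and we give a straightening law for the discarded ones. For $n\ge2k$ nothing is discarded and we recover the theorem of \cite{HJ}. The proof rests on a commuting family in $\Pb_k(n)$ that is triangular on the $\N_\T$ and has disjoint spectra on different irreducible modules.

The same principle treats the subalgebras at every parameter (Theorems~\ref{thm:TL}, \ref{thm:Brauer}, and~\ref{thm:rook}). For four of them the basis is again a subset of the $\N_\T$. For the Brauer and rook-Brauer algebras the result is weaker: the basis vectors are explicit signed sums of the $\N_\T$. We have not found a combinatorial rule that selects single tableaux in these two cases.

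In Section~\ref{sec:characters} we extend the character formula of \cite{HJ} for $\Pb_k(n)$ to all $n$. On a permutation $\gamma_\kappa$ of cycle type $\kappa\vdash k$, the character of $L_k(\mu)$ is
\[
\sum_{\nu}\ \sum_{\rho\vdash|\nu|}\mathsf G^{\rho,\kappa}\,\chi^\nu(\gamma_\rho),
\]
where $\nu/\mu$ runs over the horizontal strips with no box of content $n-m$, and $\mathsf G^{\rho,\kappa}\in\ZZ_{\ge0}$ has a closed form.

The composition factors of the cell modules of $\Pb_k(n)$ were determined by Martin \cite{Ma1}; see also \cite{DW}. The closest earlier result is that of Bowman, De Visscher, and Enyang \cite{BDE}. They construct bases of all irreducible $\Pb_k(n)$-modules, indexed by paths in an alcove geometry, by applying Jucys--Murphy idempotents to Murphy basis elements. Our basis vectors are single tableaux, so the diagram action keeps its combinatorial form. For the irreducible modules that occur in tensor space, our count of tableaux is the dimension formula of \cite{BHH}. For the Brauer algebra we use the decomposition numbers of \cite{Ma2,CD}. De Visscher and Martin \cite{DM} describe the restriction of every irreducible Brauer module and give bases for the permissible ones, and gradings are constructed in \cite{ES,Li}. Our signed sums are a column version of Enyang's basis of the cell module \cite{En}. The idea of separating irreducible modules by weights, with restricted paths as bases, is taken from \cite{Mat,BS,BDE}. The Temperley-Lieb case is essentially known \cite{GW,FP,MSS}; we include it because the Motzkin case depends on it.

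\section{Partition Algebras}

\subsection{Diagrams and subalgebras}
Throughout, $k\ge0$ and $n\in\CC$ are arbitrary, and $[k]=\{1,\dots,k\}$. A \emph{diagram} is a set partition of a top row $[k]$ and a bottom row $\{1',\dots,k'\}$. The diagrams form a basis of $\Pb_k(n)$. To multiply $d_1d_2$, stack $d_1$ above $d_2$ and replace each component confined to the middle row by a factor $n$. We write $d^T$ for the reflection of $d$ in the horizontal axis.

The subalgebra $\B_k(n)$ is spanned by the diagrams whose blocks have size two, $\RB_k(n)$ by those whose blocks have size at most two, and $\R_k(n)$ by those whose blocks have at most one vertex in each row. Their planar diagrams span $\TL_k(n)$, $\Motz_k(n)$, and $\PR_k(n)$, respectively. We let $\A_k$ denote any of these seven algebras. Adding vertical edges on the right embeds $\A_s$ in $\A_k$ for $s\le k$.

\subsection{Symmetric group modules}\label{sec:sym}
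Let $\Sb^\mu$ be the Specht module for $\mu\vdash m$, with a nonzero invariant symmetric form $(\,,\,)$. It is spanned by the polytabloids $\n_Y$ of the Young tableaux $Y$ of shape $\mu$, and the standard $Y$ give Young's natural basis. The box $\beta=(i,j)$ has content $\ct(\beta)=j-i$. Put $X_s=\sum_{r<s}(r\ s)$. We use two classical facts.
\begin{enumerate}[label=(S\arabic*)]
\item The product $\prod_{s\le m}(z-X_s)$ is central in $\CC\Sb_m$ and acts on $\Sb^\mu$ by $\prod_{\beta\in\mu}(z-\ct(\beta))$ \cite{Ju}.
\item Filter $\Sb^\mu$ by the row that contains $m$ in a standard tableau, upper rows first. This is a filtration by $\Sb_{m-1}$-modules, and deleting $m$ identifies its quotients with the modules $\Sb^{\mu-\beta}$ \cite[Thm.~9.3]{Ja}. Hence the natural basis can be ordered so that every $X_s$ is triangular, with diagonal entry the content of the box containing $s$.
\end{enumerate}

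\subsection{Cell modules}
A \emph{half diagram} of rank $m$ is a set partition of $[k]$ in which $m$ blocks, called \emph{propagating}, carry the labels $1,\dots,m$. For $\A_k$ we allow only the half diagrams that arise as top rows of its diagrams, with increasing labels in the planar cases. Let $H_k^m$ be their span. A diagram acts by stacking, with a factor $n$ for each unlabelled component removed. The result is zero if two labels are joined or a label fails to reach the top row.

For an $\Sb_m$-module $U$ put $\Delta_k(U)=H_k^m\otimes_{\CC\Sb_m}U$, and put $\Delta_k(\mu)=\Delta_k(\Sb^\mu)$. In the planar cases the only shapes are $\mu=(m)$, and $\Delta_k(m)=H_k^m$. We consider only shapes with $H_k^m\neq0$.

Order the blocks of a set partition by their largest entries. A \emph{set-partition tableau} $\T$ of shape $\mu$ is a set partition of $[k]$, called its \emph{underlying partition}, with $m$ of its blocks placed in the boxes of $\mu$. It is \emph{standard} if these blocks increase along rows and down columns. In \cite{HJ} the other blocks are written in an additional first row of length $n-m$. Labelling the placed blocks in increasing order gives a half diagram $w$ and a Young tableau $Y$, and we set $\N_\T=w\otimes\n_Y$. The $\N_\T$ with $\T$ standard form a basis of $\Delta_k(\mu)$. The action above is that of \cite{HJ}:
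\begin{equation}\label{eq:action}
d\cdot\N_\T=n^{\ell(d,\T)}\,\N_{d(\T)}\quad\text{or}\quad0 .
\end{equation}
Here $d(\T)$ is obtained by stacking $d$ on $\T$, and $\ell(d,\T)$ counts the removed components. Garnir relations expand nonstandard tableaux.

Let $w,w'$ be half diagrams with underlying partitions $\pi,\pi'$. Suppose that each block of the join $\pi\vee\pi'$ contains either no label, or exactly one label $j$ of $w$ and exactly one label $\sigma(j)$ of $w'$. If $r$ blocks contain no label, put
\[
\langle w\otimes u,\ w'\otimes u'\rangle=n^r(\sigma u,u').
\]
In all other cases put this pairing equal to zero. The form is symmetric and satisfies $\langle dv,v'\rangle=\langle v,d^Tv'\rangle$. Define $L_k(\mu)=\Delta_k(\mu)/\rad\Delta_k(\mu)$, where $\rad$ is the radical of the form. The filtration by rank makes $\A_k$ a cellular algebra with these cell modules \cite{GL,KX,Xi}, so the following hold.
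\begin{enumerate}[label=(C\arabic*)]
\item The nonzero $L_k(\mu)$ are the irreducible $\A_k$-modules, without repetition. Every composition factor of $\rad\Delta_k(\mu)$ is an $L_k(\nu)$ with $|\nu|>|\mu|$.
\item Suppose the shapes are divided into classes so that the composition factors of each $\Delta_k(\mu)$ are labelled by shapes in the class of $\mu$. Then each class $K$ has a central idempotent $\epsilon_{k,K}$ that acts on $\Delta_k(\mu)$ as $1$ if $\mu\in K$ and as $0$ otherwise. These idempotents are orthogonal and sum to $1$.
\end{enumerate}

\section{Irreducible Modules}

We first give a criterion for part of a basis of $\Delta_k(\mu)$ to descend to a basis of $L_k(\mu)$. We then compute the radical for the partition algebra.

\subsection{Weight systems}

\begin{definition}\label{def:weights}
A \emph{weight system} for $\A_k$ consists of orthogonal idempotents $\e_c\in\A_k$ with sum $1$, an ordered basis $\{v_T\}$ of each cell module, and a \emph{weight} $c(T)$ for each index $T$, such that
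\[
\e_cv_T=\delta_{c,c(T)}\,v_T+(\text{a combination of earlier basis vectors}).
\]
Let $a_\mu(c)$ be the number of basis vectors of $\Delta_k(\mu)$ of weight $c$. The system is \emph{separating} if each weight $c$ that occurs has a shape $\nu=\nu(c)$ with $a_\nu(c)>0$ and the following property. If $\mu\ne\nu$ and $a_\mu(c)>0$, then $|\mu|<|\nu|$, $a_\mu(c)=a_\nu(c)$, and $L_k(\nu)$ is a composition factor of $\Delta_k(\mu)$.
\end{definition}

\begin{lemma}\label{lem:sep}
In a separating weight system, the vectors $v_T\in\Delta_k(\mu)$ with $\nu(c(T))=\mu$ map to a basis of $L_k(\mu)$. For the other indices $T$, the vectors $\e_{c(T)}v_T$ form a basis of $\rad\Delta_k(\mu)$.
\end{lemma}

\begin{proof}
By triangularity the vectors $\e_{c(T)}v_T$ form a basis of $\Delta_k(\mu)$. Those of weight $c$ therefore form a basis of $\e_c\Delta_k(\mu)$.

Let $\nu=\nu(c)$. The idempotent $\e_c$ kills every cell module whose shape has more boxes than $\nu$. By (C1) it kills $\rad\Delta_k(\nu)$, so $\dim\e_cL_k(\nu)=a_\nu(c)$. If $\mu\ne\nu$ and $a_\mu(c)>0$, the composition factor $L_k(\nu)$ accounts for the whole dimension of $\e_c\Delta_k(\mu)$. Hence $\e_cL_k(\mu)=0$.

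It follows that $\rad\Delta_k(\mu)$ is the sum of the spaces $\e_c\Delta_k(\mu)$ with $\nu(c)\ne\mu$, which is the second assertion. Replacing $v_T$ by $\e_{c(T)}v_T$ for just these indices is a unitriangular change of basis, and the first assertion follows.
\end{proof}

\subsection{The radical for the partition algebra}\label{sec:radical}
Let $\A_k=\Pb_k(n)$. For a set partition $\rho$ of $[k]$, let $\mathfrak b_\rho$ be the diagram with blocks $B\cup B'$, $B\in\rho$. Then $\mathfrak b_\pi\mathfrak b_\rho=\mathfrak b_{\pi\vee\rho}$. Let $\pi$ have blocks $B_1<\dots<B_t$. For $\sigma\in\Sb_t$, let $\pi_\sigma$ be obtained by merging the blocks in each cycle of $\sigma$, and let $\tau_\sigma$ be the diagram with blocks $B_{\sigma(j)}\cup B_j'$. Put
\begin{equation}\label{eq:x}
x_\pi=\sum_{\sigma\in\Sb_t}\sgn(\sigma)\,\mathfrak b_{\pi_\sigma}.
\end{equation}
The coefficient of $\mathfrak b_\rho$ is the M\"obius function of the interval $[\pi,\rho]$. By M\"obius inversion the $x_\pi$ are orthogonal idempotents with sum $1$, and $x_\pi\mathfrak b_\rho$ is $x_\pi$ if $\rho$ refines $\pi$ and is $0$ otherwise. Also $x_\pi^T=x_\pi$, and $x_\pi$ commutes with each $\tau_\sigma$.

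If $\T$ has underlying partition $\pi$, put $\Nb_\T=x_\pi\N_\T$. This is $\N_\T$ plus terms with fewer blocks. So $\Delta_k(\mu)$ is the orthogonal direct sum of the spaces $x_\pi\Delta_k(\mu)$, and each has a basis of vectors $\Nb_\T$. Under the action of the $\tau_\sigma$, Pieri's rule gives
\begin{equation}\label{eq:pieri}
x_\pi\Delta_k(\mu)\cong\CC\Sb_t\otimes_{\CC(\Sb_m\times\Sb_{t-m})}(\Sb^\mu\boxtimes\mathrm{triv})\cong\bigoplus_\nu\Sb^\nu,
\end{equation}
summed over the $\nu\vdash t$ for which $\nu/\mu$ is a horizontal strip.

\begin{prop}\label{prop:radical}
The space $x_\pi\rad\Delta_k(\mu)$ is the sum of those $\Sb^\nu$ in \eqref{eq:pieri} for which $\nu/\mu$ has a box of content $n-m$.
\end{prop}

\begin{proof}
For an injection $f\colon[m]\to[t]$, let $w_f$ be the half diagram on $\pi$ with label $j$ on $B_{f(j)}$, and put $[f,u]=x_\pi(w_f\otimes u)$. There is a nondegenerate $\Sb_t$-invariant form on \eqref{eq:pieri} for which $([f,u],[f,u'])=(u,u')$ and injections with different images are orthogonal. The element $\prod_{s=m+1}^t(n-m-X_s)$ commutes with $\Sb_m\times\Sb_{t-m}$, so right multiplication by it defines an endomorphism $J$ of \eqref{eq:pieri}. By (S1), $J$ acts on $\Sb^\nu$ by
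\[
\prod_{\beta\in\nu/\mu}(n-m-\ct(\beta)).
\]
It suffices to prove that $\langle v,v'\rangle=(Jv,v')$. By invariance we may take $v=[\iota,u]$, where $\iota$ is the inclusion, and $v'=[g,u']$.

Call an injection $f$ a \emph{substitution} if for each $j$ either $f(j)=j$ or $f(j)>m$. If the second case occurs $d$ times, put
\[
\alpha_f=(-1)^d\prod_{h=0}^{t-m-d-1}(n-m-d-h).
\]
We show that both sides equal $\sum_f\alpha_f\,([f,u],[g,u'])$, summed over substitutions. For $\sigma\in\Sb_t$, let $r(\sigma)$ be the number of cycles disjoint from $[m]$.

Expand $\langle v,v'\rangle$ by \eqref{eq:x}. A permutation $\sigma$ contributes only if $1,\dots,m$ lie in distinct cycles and the cycle of each $j\le m$ contains exactly one element $f(j)$ of the image of $g$. Then $f$ is a substitution, and the contribution is $\sgn(\sigma)n^{r(\sigma)}([f,u],[g,u'])$. For fixed $f$, these permutations arise from the product of the $d$ transpositions $(j\ f(j))$ by inserting the other $t-m-d$ letters one at a time. A letter either starts a new cycle, which gives a factor $n$, or follows a letter already present, which gives a factor $-1$. After $h$ insertions there are $m+d+h$ letters present. The total is $\alpha_f$.

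On the other side, multiplying out gives
\[
\prod_{s=m+1}^t(n-m-X_s)=\sum_\sigma\sgn(\sigma)(n-m)^{r(\sigma)}\sigma,
\]
summed over the $\sigma$ with $1,\dots,m$ in distinct cycles. The restriction $f$ of such a $\sigma$ to $[m]$ is a substitution. For fixed $f$ we insert letters as before. Now a new cycle gives $n-m$, and no letter may directly follow one of $1,\dots,m$, which leaves $d+h$ places. The total is again $\alpha_f$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:radical} can also be deduced from the structure theorem of \cite{Ma1,DW}, and the same horizontal strips appear in \cite{EA}. Block decompositions of these Gram matrices are studied in \cite{KP}. The direct proof makes Theorem~\ref{thm:main} independent of those results and includes $n=0$.
\end{rem}

\section{Set-Partition Tableaux}

Until Section~\ref{sec:sub}, the algebra is $\Pb_k(n)$.

\subsection{Admissible tableaux}
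Let $\T$ be a standard set-partition tableau of shape $\mu\vdash m$, with blocks $B_1<\dots<B_t$. For $0\le s\le t$, let $\mu^{(s)}$ be the shape filled by the propagating blocks among $B_1,\dots,B_s$, padded with infinitely many zero parts. Put
\[
z_s=n-t+\#\{j\le s\mid B_j\text{ is non-propagating}\},
\]
so that $z_t=n-m$.

\begin{definition}\label{def:adm}
The time $s$ is \emph{critical} if $z_s=\mu^{(s)}_i-i$ for some $i\ge1$. The tableau $\T$ is \emph{inadmissible} if it has a last critical time $s$, this time satisfies $s<t$, and $B_{s+1}$ is non-propagating. Otherwise $\T$ is \emph{admissible}.
\end{definition}

\begin{examp}
Let $k=4$, $n=3$, and $\mu=(2,1)$. There are $20$ standard tableaux. In two of them, $\{1\},\{2\},\{3\}$ propagate and $\{4\}$ does not. For these $z_3=-1=\mu_2-2$, and the time $4$ is not critical, so they are inadmissible. The other $18$ are admissible. For instance, take the tableau with rows $\{1\},\{4\}$ and $\{2\}$. It has $z_3=0=\mu^{(3)}_1-1$, so its last critical time is also $3$, but its next block propagates.
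\end{examp}

\begin{rem}
Suppose that $\lambda=(n-m,\mu)$ is a partition. Then $\T$ is admissible if and only if $z_s\ge\mu^{(s)}_1$ for all $s$. This says that $t\le n$ and that $\T$, with its non-propagating blocks at the end of the first row, is a standard filling of $\lambda/(n-t)$. These are the tableaux counted in \cite{BHH}. If $n\ge2k$, every standard tableau is admissible.
\end{rem}

\subsection{Weights}
The \emph{weight} of $\T$ is $c(\T)=(\pi;c_1,\dots,c_t)$, where $\pi$ is its underlying partition. The entry $c_s$ is the content of the box of $B_s$ if $B_s$ propagates, and is $z_s$ otherwise.

There is at most one box $(i,j)$ of content $n-m$ with $\mu_i<j\le\mu_{i-1}$, where $\mu_0=\infty$. If it exists, let $\mu^+$ be obtained from $\mu$ by extending row $i$ to length $j$. The next proof is the usual exchange of tails of lattice paths.

\begin{lemma}\label{lem:swap}
For each weight $c$ that occurs, one of the following holds.
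\begin{enumerate}[label=\rm(\alph*)]
\item The standard tableaux of weight $c$ are all admissible and have the same shape.
\item For some $\mu$, the inadmissible ones have shape $\mu$, the admissible ones have shape $\mu^+$, and the two kinds are equal in number.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\T$ as a motion of particles numbered $0,1,2,\dots$. At time $s$, particle $0$ is at $z_s$ and particle $i\ge1$ is at $\mu^{(s)}_i-i$. The particles start at $n-t,-1,-2,\dots$, and step $s$ moves one of them from $c_s-1$ to $c_s$. Standard tableaux on $\pi$ correspond bijectively to the motions in which particles $1,2,\dots$ stay in strictly decreasing order. The critical times are those at which two particles share a position.

The weight determines the multiset of positions at each time, and hence the critical times. At time $0$ and at each critical time it determines the position of particle $0$, and hence of every particle. After a noncritical time, it determines which particle moves next. So (a) holds if there is no critical time or if $t$ is critical.

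Otherwise let $s<t$ be the last critical time, and let $i$ be the particle that then meets particle $0$. Both depend only on $c$. One of these two particles moves at step $s+1$, and this choice determines the rest of the motion. From then on no two particles meet, so none passes another. Exchanging the names $0$ and $i$ after time $s$ therefore gives another standard tableau of weight $c$. This is a bijection between the inadmissible tableaux, in which particle $0$ moves first, and the admissible ones.

If the inadmissible tableaux have shape $\mu\vdash m$, then particle $0$ ends at $n-m$, with $\mu_i-i<n-m\le\mu_{i-1}-i$. The exchange puts particle $i$ at $n-m$, so it produces the shape $\mu^+$.
\end{proof}

We now realize the weights as eigenvalues. Fix $\pi$. Write $\tau_{rs}$ for $\tau_{(r\,s)}$, and let $\mathfrak q_s$ be the diagram with blocks $B_s$, $B_s'$, and $B_j\cup B_j'$ for $j\ne s$. Put
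\[
y_s=x_\pi\Big(\mathfrak q_s+\sum_{r<s}\tau_{rs}\Big)x_\pi,\qquad1\le s\le t.
\]

\begin{lemma}\label{lem:y}
The elements $y_1,\dots,y_t$ commute. Let $\T$ have underlying partition $\pi$, and let $P\subseteq[t]$ index its propagating blocks. Then
\begin{equation}\label{eq:y}
y_s\Nb_\T=\sum_{r<s,\ r\in P}\tau_{rs}\Nb_\T+
\begin{cases}
z_s\Nb_\T&\text{if }s\notin P,\\[2pt]
-\sum_{r>s,\ r\notin P}\tau_{rs}\Nb_\T&\text{if }s\in P.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of $y_ry_s-y_sy_r$ are polynomials in $n$. To prove that they vanish we may assume that $n\ge2k$ is an integer. Then $\Pb_k(n)$ acts faithfully on $(\CC^n)^{\otimes k}$ \cite{HR}. The image of $x_\pi$ has a basis indexed by the injections $\phi\colon[t]\to[n]$, which record the value taken on each block. The operator $x_\pi\mathfrak q_s$ sums over all ways of keeping $\phi(s)$ or changing it to an unused value. Identify $\phi$ with the coset $g\Sb_{n-t}$ for which $g(n-t+j)=\phi(j)$. Then $y_s$ is right multiplication by $1+X_{n-t+s}$, and these operators commute.

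For \eqref{eq:y}, expand $\Nb_\T$ as a combination of the $\mathfrak b_\rho\N_\T$. Applying $\mathfrak q_s$ splits $B_s$ off from its block of $\rho$, and $x_\pi$ kills the result unless this splitting gives $\pi$. So the only terms that survive are $\rho=\pi$, with coefficient $1$, and the partitions $\rho_r$ that merge $B_s$ with one other block $B_r$, each with coefficient $-1$.

If $s\notin P$, then $\mathfrak q_s\N_\T=n\N_\T$ and $\mathfrak q_s\mathfrak b_{\rho_r}\N_\T=\N_\T$. Thus $x_\pi\mathfrak q_s\Nb_\T=(n-t+1)\Nb_\T$. Each $\tau_{rs}$ with $r<s$ and $r\notin P$ fixes $\Nb_\T$, and these terms raise the scalar to $z_s$.

If $s\in P$, then $\mathfrak q_s\N_\T=0$. The vector $\mathfrak q_s\mathfrak b_{\rho_r}\N_\T$ is $0$ for $r\in P$ and is $\tau_{rs}\N_\T$ for $r\notin P$. Thus $x_\pi\mathfrak q_s\Nb_\T=-\sum_{r\notin P}\tau_{rs}\Nb_\T$. The terms with $r<s$ cancel the corresponding terms of $\sum_{r<s}\tau_{rs}$.
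\end{proof}

\subsection{Natural basis}
Order the standard tableaux of shape $\mu$ first by the number of blocks and then by the sum $\sum_{r\notin P}r$. Order those with the same $\pi$ and $P$ as in (S2), and break the remaining ties arbitrarily.

The elements $y_s$ generate a commutative algebra with identity $x_\pi$. For $c=(\pi;c_1,\dots,c_t)$, let $\e_c$ be the idempotent of this algebra that projects onto the joint generalized eigenspace for $c_1,\dots,c_t$. It is a polynomial in the $y_s$, so its action is computed by \eqref{eq:y}.

\begin{thm}\label{thm:main}
Let $n\in\CC$ and $|\mu|\le k$. The images of the vectors $\N_\T$, for the admissible standard set-partition tableaux $\T$ of shape $\mu$, form a basis of the $\Pb_k(n)$-module $L_k(\mu)$. Diagrams act by \eqref{eq:action}. If $\T$ is standard and inadmissible, then the relation
\begin{equation}\label{eq:straighten}
\N_\T=(1-\e_{c(\T)})\N_\T
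\end{equation}
holds in $L_k(\mu)$, and its right side is a combination of earlier standard tableaux.
\end{thm}

\begin{proof}
If $s\in P$, the first sum in \eqref{eq:y} is a Jucys--Murphy element acting on the Young tableau. By (S2) it is triangular with diagonal entry $c_s$. Every other transposition in \eqref{eq:y} exchanges a non-propagating block with an earlier propagating block, so it lowers $\sum_{r\notin P}r$. Hence $y_s$ is triangular on the $\Nb_\T$ with diagonal entries $c_s$, and $\e_c$ is triangular with diagonal entries $\delta_{c,c(\T)}$. Since $\Nb_\T-\N_\T$ involves only earlier tableaux, the $\e_c$ and the $\N_\T$ form a weight system.

Let $\nu(c)$ be the shape of the admissible tableaux of weight $c$. By Lemma~\ref{lem:swap}, the system is separating provided that $L_k(\mu^+)$ is a composition factor of $\Delta_k(\mu)$ whenever $|\mu^+|\le k$. Apply Proposition~\ref{prop:radical} with $\nu=\mu^+$. It shows that $\rad\Delta_k(\mu)\ne0$. Let $L_k(\eta)$ be a composition factor of this radical, so that $|\eta|>|\mu|$. Some $\e_c$ is nonzero on $L_k(\eta)$, and this weight occurs in both shapes $\mu$ and $\eta$. Lemma~\ref{lem:swap} forces $\eta=\mu^+$. The theorem now follows from Lemma~\ref{lem:sep}.
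\end{proof}

Repeated use of \eqref{eq:straighten} and the Garnir relations expands any $\N_\T$ in the basis. For $n\in\ZZ$ the coefficients are rational; we do not claim that they are integers.

\begin{examp}
Let $k=2$ and $\mu=(1)$. Write $\N_{12},\N_1,\N_2$ for the basis vectors whose propagating blocks are $\{1,2\},\{1\},\{2\}$. The first and third are always admissible, and $\N_1$ is inadmissible exactly for $n=0$ and $n=2$. Straightening gives $\N_1=\N_2$ for $n=0$, and $\N_1=2\N_{12}-\N_2$ for $n=2$.
\end{examp}

\subsection{Subalgebras}\label{sec:sub}
Let $\A_k$ be $\TL_k(n)$ or $\B_k(n)$. Two shapes are \emph{neighbors} if they differ by one box. A \emph{path} is a sequence $p=(p_0,\dots,p_k)$ of successive neighbors with $p_0=\emptyset$, and $p^-$ denotes $p$ without its last step. We will construct vectors $v_p\in\Delta_k(p_k)$, nonzero for $k=0$, with the following property.
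\begin{enumerate}[label=(R)]
\item As an $\A_{k-1}$-module, $\Delta_k(\mu)$ has a filtration with one quotient $\Delta_{k-1}(\eta)$ for each neighbor $\eta$ of $\mu$ with $|\eta|<k$. If $p_k=\mu$, then $v_p$ lies in the step belonging to $p_{k-1}$, and its image in that quotient is a nonzero multiple of $v_{p^-}$.
\end{enumerate}

\begin{lemma}\label{lem:paths}
Assume {\rm(R)}, and divide the shapes into classes that satisfy the hypothesis of {\rm(C2)} for every $k$. Let $c(p)$ be the sequence of classes of $p_0,\dots,p_k$, and put $\e_c=\prod_{s}\epsilon_{s,c_s}$. Then the $\e_c$ and the $v_p$ form a weight system.
\end{lemma}

\begin{proof}
The factors commute because $\epsilon_{s,K}$ is central in $\A_s$. Order the paths to $\mu$ by their step in the filtration and then, inductively, by $p^-$. By induction on $k$, the $v_p$ form a basis on which each $\epsilon_{s,K}$ with $s<k$ is triangular. Its diagonal entry is $1$ if $p_s\in K$ and is $0$ otherwise. Finally, $\epsilon_{k,K}$ acts by the scalar given in (C2).
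\end{proof}

\subsubsection*{The Temperley-Lieb algebra}
A tableau $\T$ corresponds to the path $m_s=s-2\,\#\{\text{pairs of $\T$ inside }[s]\}$. The vectors $\N_\T$ satisfy (R). Indeed, those in which $k$ propagates span a submodule $\Delta_{k-1}(m-1)$, and making the partner of $k$ propagate identifies the quotient with $\Delta_{k-1}(m+1)$.

Write $n=q+q^{-1}$. If $q^2$ has finite order $\ell\ge2$, call $m$ \emph{critical} when $\ell\mid m+1$. For noncritical $m$, let $m^+$ be the reflection of $m$ in the next larger critical number. For other $q$, no number is critical and $m^+$ is undefined. It is known that $\rad\Delta_k(m)\cong L_k(m^+)$ if $m^+$ is defined and $m^+\le k$, and that the radical is zero otherwise \cite{GW,RS}.

Call $\T$ \emph{inadmissible} if there is a last $s$ with $m_s$ critical, $s<k$, and $s+1$ is the larger entry of a pair.

\begin{thm}\label{thm:TL}
For every $n\in\CC$, the admissible $\N_\T$ map to a basis of the $\TL_k(n)$-module $L_k(m)$.
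\end{thm}

\begin{proof}
Take the classes generated by $m\sim m^+$. A critical number is alone in its class, and the two neighbors of a noncritical number lie in different classes. So the weight determines the critical values along the path, and it determines the step after each noncritical value. If the path has no critical value or ends at one, the weight therefore determines the endpoint. Otherwise, reflect the part of the path after its last critical value. This preserves the weight, and it matches the inadmissible paths, which end at some $m$, with the admissible ones, which end at $m^+$. The system is separating, and Lemma~\ref{lem:sep} applies.
\end{proof}

\subsubsection*{The Brauer algebra}
For a path $p$, build a signed sum of tableaux one step at a time, starting from the empty tableau. If step $s$ adds a box to a column, put $\{s\}$ at the foot of that column. If it removes a box from a column with entries $a_1,\dots,a_h$, read downward, replace each tableau by
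\begin{equation}\label{eq:alt}
\sum_{r=1}^h(-1)^{h-r}\,\T_r .
\end{equation}
Here $\T_r$ is obtained by deleting $a_r$ from the column, closing the gap, and creating the non-propagating pair $\{a_r,s\}$. Let $\M_p$ be the resulting signed sum of vectors $\N_\T$. If no box is removed, $\M_p$ is a vector of Young's natural basis.

\begin{lemma}\label{lem:M}
The vectors $\M_p$ satisfy {\rm(R)}.
\end{lemma}

\begin{proof}
The half diagrams in which $k$ propagates span a submodule $\Delta_{k-1}(\Res\Sb^\mu)$. Giving the partner of $k$ the label $m+1$ identifies the quotient with $\Delta_{k-1}(\Ind\Sb^\mu)$ \cite{DWH}. The functor $\Delta_{k-1}$ is exact, so (S2) handles the paths whose last step adds a box.

For the other paths let $\eta=\mu+\beta$. Let $U$ be the span of the Young tableaux of shape $\eta$, modulo antisymmetry in each column. By Young's rule $U$ contains $\Sb^\eta$ once, with projection $Y\mapsto\n_Y$, and its other constituents are smaller in dominance order. The sum \eqref{eq:alt} defines an $\Sb_{m+1}$-homomorphism $\phi\colon U\to\Ind\Sb^\mu$. Filter $\Ind\Sb^\mu=\bigoplus_\beta\Sb^{\mu+\beta}$ by dominance, smaller shapes first. Then $\phi$ lands in the step belonging to $\eta$, and on that quotient it induces $Y\mapsto\gamma\,\n_Y$ for some scalar $\gamma$.

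To see that $\gamma\ne0$, choose $Y$ with $m+1$ in the box $\beta$, and let $R$ be its row group. The vector $\sum_{\sigma\in R}\sigma Y$ lies in the copy of $\Sb^\eta$ in $U$, again by Young's rule. In its image under $\phi$, the component in which $m+1$ is the deleted entry is $\sum_{\sigma\in R\cap\Sb_m}\sigma\,\n_{Y-\beta}$. This is nonzero, since the tabloid of $Y-\beta$ has positive coefficient. Hence $\M_p$ maps to $\gamma\,\M_{p^-}$ with $\gamma\neq 0$.
\end{proof}

If $n\notin\ZZ$, the algebra is semisimple \cite{We}, and we call every path admissible. Let $n\in\ZZ$. Encode $\mu$ by the numbers $\xi_j=\mu'_j-j+1-n/2$ for $j\ge1$, where $\mu'$ is the conjugate partition. The \emph{positions} are the nonnegative elements of $\ZZ+n/2$. Label a position $a>0$ by $\circ$, $\wedge$, $\vee$, or $\times$, according as the $\xi_j$ include neither of $\pm a$, only $a$, only $-a$, or both. Label position $0$ by $\circ$ if $0$ does not occur. If it occurs, use either $\vee$ or $\wedge$; the two choices denote the same partition.

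Positions labelled $\vee$ or $\wedge$ are \emph{free}. Two partitions are in the same class if they have the same $\circ$'s and $\times$'s and, unless $0$ is free, the same parity of the number of $\wedge$'s.

A \emph{cup diagram} $C$ keeps the labels $\circ$ and $\times$ and joins some free positions by finitely many noncrossing cups. The other free positions carry rays, none of which lies inside a cup. A cup or ray may carry a dot, provided that it is not inside a cup and has no ray to its left.

An \emph{orientation} of $C$ labels the ends of each undotted cup oppositely and the ends of each dotted cup equally. It labels undotted rays $\vee$ and a dotted ray $\wedge$. Let $O(C)$ be the set of partitions so obtained. The parity of the number of $\wedge$'s is the same for all orientations, so distinct orientations give distinct partitions of one class. The unique largest one, $\tp(C)$, has $\wedge$ at the right end of every cup. Every partition has the form $\tp(C)$.

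We use the following theorem of Martin \cite{Ma2}, which includes $n=0$, in the form given in \cite{CD} and \cite[Sec.~3.3]{DM}. If $\nu=\tp(C)$ and $L_k(\nu)\ne0$, then
\begin{equation}\label{eq:decomp}
[\Delta_k(\mu):L_k(\nu)]=\begin{cases}1&\text{if }\mu\in O(C),\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular the classes satisfy the hypothesis of (C2). The next lemma is a form of the standard translation rule for cup diagrams.

\begin{lemma}\label{lem:cups}
Let $C$ be a cup diagram and $K$ a class. The neighbors in $K$ of the elements of $O(C)$, counted with multiplicity, form zero, one, or two copies of $O(C^*)$ for some cup diagram $C^*$.
\end{lemma}

\begin{proof}
Passing to a neighbor changes one $\xi_j$ by $\pm1$. The two classes determine which positions are affected. If position $0$ is not affected, there are four possibilities.
\begin{enumerate}[label=(\alph*),leftmargin=*]
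\item A free label changes places with an adjacent $\circ$ or $\times$. Carry its strand along.
\item An adjacent $\circ$ and $\times$ become $\vee\wedge$ or $\wedge\vee$. Insert an undotted cup.
\item Two adjacent free labels, which must be opposite, become $\circ$ and $\times$ in an order fixed by $K$.
\begin{itemize}
\item If they are the ends of one cup, delete it. This gives two copies if it is undotted, and none if it is dotted.
\item If both lie on rays, delete the rays. This gives one copy if the left ray is dotted, and none otherwise.
\item In all other cases join the two strands, adding their dots modulo $2$. The orientations with opposite labels at the two positions correspond bijectively to the orientations of the new diagram.
\end{itemize}
\item The label at $1/2$ is reversed. Add or remove the dot on its strand.
\end{enumerate}
Each result is a cup diagram. This needs comment only for the join in (c). If either old strand was dotted, the new strand is not inside a cup and has no ray to its left. Any other strand that is newly enclosed, or newly to the right of a ray, was inside an old cup and so is undotted.

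If the step creates the entry $0$, then (a) or (b) applies unchanged. Suppose that it removes the entry $0$. Each element of $O(C)$ has two labellings. One is an orientation of $C$, and the other is an orientation of the diagram $C'$ obtained by adding or removing the dot on the strand at $0$. The neighbors arise by applying (a) or (c) to both labellings. The parities of $C$ and $C'$ differ, so only one of these diagrams contributes to $K$.
\end{proof}

For $\emptyset$, take the cup diagram consisting of undotted rays; it has one orientation. Applying the rules of Lemma~\ref{lem:cups} along the classes of a path $p$ produces a cup diagram $C(p)$. Call $p$ \emph{admissible} if $p_k=\tp(C(p))$.

\begin{thm}\label{thm:Brauer}
For every $n\in\CC$, the vectors $\M_p$, for the admissible paths $p$ ending at $\mu$, map to a basis of the $\B_k(n)$-module $L_k(\mu)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:M} the $\M_p$ form a basis of $\Delta_k(\mu)$, so we may assume that $n\in\ZZ$. Lemma~\ref{lem:paths} gives a weight system. By Lemma~\ref{lem:cups} and induction, the endpoints of the paths of weight $c=c(p)$ form $2^a$ copies of $O(C(p))$ for some $a\ge0$. Put $\nu=\tp(C(p))$. The idempotent $\e_c$ is nonzero on $\Delta_k(\nu)$ and zero on the cell modules of all larger shapes, so $L_k(\nu)\ne0$ by (C1). Now \eqref{eq:decomp} shows that the system is separating with $\nu(c)=\nu$, and Lemma~\ref{lem:sep} applies.
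\end{proof}

\begin{examp}\label{ex:Brauer}
Let $k=3$ and $\mu=(1)$, and write $\N_{\{i,j\}}$ for the tableau vector with the pair $\{i,j\}$. The paths with $p_2=\emptyset$, $(1,1)$, and $(2)$ give the vectors $\N_{\{1,2\}}$, $\N_{\{2,3\}}-\N_{\{1,3\}}$, and $\N_{\{2,3\}}$. For $n=1$ only the first is admissible, and for $n=-2$ the first two are.
\end{examp}

\begin{rem}
Sundaram's bijection \cite{Su} indexes the paths, and hence the $\M_p$, by standard set-partition tableaux. Our method does not allow $\M_p$ to be replaced by a single tableau. In Example~\ref{ex:Brauer}, the central idempotent $\frac12(1-(1\ 2))$ of $\B_2(n)$ is not triangular for any ordering of the $\N_\T$.
\end{rem}

\subsubsection*{Algebras with singleton blocks}
Let $\A_k$ be $\RB_k(n)$, $\Motz_k(n)$, $\R_k(n)$, or $\PR_k(n)$. For $I\subseteq[k]$, let $\Delta^I\subseteq\Delta_k(\mu)$ be spanned by the tableaux whose non-propagating singletons are the elements of $I$. If $\Delta^I\ne0$, deleting $I$ identifies it, as a vector space, with a Brauer or Temperley-Lieb cell module on $[k]\setminus I$. For $\R_k(n)$ and $\PR_k(n)$ this module has no pairs. Write $\langle\,,\,\rangle_\delta$ for its form at parameter $\delta$. Let $\mathcal B^I(\delta)\subseteq\Delta^I$ be the set of its admissible vectors $\M_p$ or $\N_\T$ at that parameter.

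\begin{thm}\label{thm:rook}
If $n\ne0$, then $\bigcup_I\mathcal B^I(n-1)$ maps to a basis of $L_k(\mu)$. If $n=0$, then $\mathcal B^\emptyset(0)$ does.
\end{thm}

\begin{proof}
Let $n=0$. A component of $\pi\vee\pi'$ that contains a non-propagating singleton has at most one label. It therefore either makes the pairing zero or contributes the factor $n=0$. So $\Delta^I$ lies in the radical for $I\ne\emptyset$, and the form on $\Delta^\emptyset$ is $\langle\,,\,\rangle_0$. The claim follows from Theorems~\ref{thm:TL} and~\ref{thm:Brauer}.

Let $n\ne0$; the shift of parameter below is familiar from \cite{BH}. Let $\mathfrak p_i$ be the identity diagram with its $i$th edge removed. The elements
\[
g_I=\prod_{i\in I}\frac{\mathfrak p_i}{n}\ \prod_{i\notin I}\Big(1-\frac{\mathfrak p_i}{n}\Big)
\]
are orthogonal idempotents with $g_I^T=g_I$. On $\Delta^I$, the operator $g_I$ replaces each pair by that pair minus $1/n$ times its two singletons. So $g_Iv$ is $v$ plus terms with more singletons, and $\Delta_k(\mu)$ is the orthogonal direct sum of the $g_I\Delta^I$.

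Compute $\langle g_Iv,g_Iv'\rangle=\langle g_Iv,v'\rangle$ for $v,v'\in\Delta^I$. Breaking a pair on a line that carries a label gives zero. A loop containing $r$ pairs of $v$ contributes
\[
n+\sum_{j=1}^r\binom rj\Big({-\frac1n}\Big)^jn^j=n-1 .
\]
Hence $\langle g_Iv,g_Iv'\rangle=n^{|I|}\langle v,v'\rangle_{n-1}$. The radical is thus the sum of the images under $g_I$ of the radicals of the forms $\langle\,,\,\rangle_{n-1}$. Filter $\Delta_k(\mu)$ by the number of singletons. On the associated graded space $g_I$ induces the identity of $\Delta^I$, so Theorems~\ref{thm:TL} and~\ref{thm:Brauer} give the claim.
\end{proof}

\section{Characters}\label{sec:characters}

We return to $\Pb_k(n)$. Let $\gamma_\kappa$ be a permutation of cycle type $\kappa$, and let $\chi^\nu$ be the character of $\Sb^\nu$. Following \cite{HJ}, write $\eta\mid\kappa$ if $\eta$ is a composition of the same length as $\kappa$ with $\eta_j\mid\kappa_j$ for all $j$. Let $\m_i(\eta)$ be the number of parts of $\eta$ equal to $i$. Put
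\[
\mathsf G^{\rho,\kappa}=\sum_{\eta\mid\kappa}\ \prod_{i}\stirling{\m_i(\eta)}{\m_i(\rho)}\,i^{\,\m_i(\eta)-\m_i(\rho)},
\]
where the braces denote Stirling numbers of the second kind. For $\mu\vdash m$, let $\mathcal H_n(\mu)$ be the set of partitions $\nu\supseteq\mu$ such that $\nu/\mu$ is a horizontal strip with no box of content $n-m$.

\begin{thm}\label{thm:chars}
Let $n\in\CC$ and $\kappa\vdash k$. The character of $L_k(\mu)$ has the value
\[
\sum_{\nu\in\mathcal H_n(\mu)}\ \sum_{\rho\vdash|\nu|}\mathsf G^{\rho,\kappa}\,\chi^\nu(\gamma_\rho)
\]
at $\gamma_\kappa$. In particular, the number of admissible tableaux of shape $\mu$ is
\[
\dim L_k(\mu)=\sum_{\nu\in\mathcal H_n(\mu)}\stirling{k}{|\nu|}\dim\Sb^\nu .
\]
\end{thm}

\begin{proof}
The permutation $\gamma_\kappa$ sends $x_\pi L_k(\mu)$ to $x_{\gamma_\kappa\pi}L_k(\mu)$, so only the fixed $\pi$ contribute to the trace. For such a $\pi$ it acts as $\tau_\sigma$, where $\sigma$ is the induced permutation of the blocks. By Proposition~\ref{prop:radical}, $x_\pi L_k(\mu)$ is the sum of the $\Sb^\nu$ with $\nu\in\mathcal H_n(\mu)$ and $|\nu|$ equal to the number of blocks of $\pi$.

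It remains to count the fixed $\pi$ for which $\sigma$ has cycle type $\rho$. The count is the one used in \cite[Sec.~5]{HJ}. The blocks that meet the $j$th cycle of $\gamma_\kappa$ are permuted cyclically, and their number $\eta_j$ divides $\kappa_j$. To recover $\pi$ from $\eta$, for each $i$ divide the $\m_i(\eta)$ cycles with $\eta_j=i$ into $\m_i(\rho)$ nonempty groups, one for each orbit of blocks. Then align each cycle of a group, other than the first, with the first in one of $i$ ways. The total is $\mathsf G^{\rho,\kappa}$.
\end{proof}

\begin{examp}
Let $k=3$, $\mu=(1)$, and $\kappa=(2,1)$. There are three fixed set partitions, with $\rho=(1)$, $(1,1)$, and $(2,1)$. For $n\ge6$ the formula gives $1+2+1=4$, in agreement with \cite{HJ}. For $n=0$ only the one-row shapes $\nu$ remain, and the value is $3$.
\end{examp}

\end{document}
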